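\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Res}{\operatorname{Res}}
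\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathcal P}

\subjclass[2020]{Primary 32S65, 57R32; Secondary 32M25, 37F75, 57R20, 57R90}
\keywords{Baum--Bott residues, singular holomorphic foliations, Haefliger
structures, cobordism, secondary characteristic classes, diagonal vector fields}

\title[Baum--Bott Residues and Cobordism]{Baum--Bott Residues and the
Cobordism of Haefliger Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the Baum--Bott theorem in every dimension. The link
of an isolated zero of a holomorphic vector field on $\C^n$ carries a
holomorphic Haefliger structure of codimension $n-1$. For zeros that are
linearisable or lie in the Poincar\'e domain, a union of oriented links
bounds if and only if its Baum--Bott residues are integers, and has finite
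order in cobordism if and only if they are rational. These links generate a
direct summand $(\C/\Z)^{p(n)-1}$ of the cobordism group, where $p$ is the
partition function. The same classification holds for arbitrarily degenerate
isolated zeros after a generic change of the terms of high order. In
codimension one, Bott's epimorphism from the third homotopy group of
Haefliger's classifying space onto $\C$ has a section, given by the linear
singularities.
\end{abstract}
\maketitle

\section*{Introduction}
A Baum--Bott residue is an obstruction to removing a singularity of a
holomorphic foliation. Let $X=\sum_iX_i\partial_{z_i}$ have an isolated zero
at the origin of $\C^n$, $n\ge2$. Write $\cP_n$ for the lattice of integral
symmetric polynomials in $n$ variables that are homogeneous of degree $n$;
its rank is the number $p(n)$ of partitions of $n$. The residues of $X$ are
the Grothendieck residues
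$$
\Res_\varphi(X)=\Res_0
\frac{\varphi(DX)\,dz_1\wedge\cdots\wedge dz_n}{X_1\cdots X_n},
\qquad\varphi\in\cP_n .
$$
For the diagonal field $X_\lambda=\sum_i\lambda_iz_i\partial_{z_i}$,
$\lambda\in(\C^*)^n$, they equal
$\varphi(\lambda)/\lambda_1\cdots\lambda_n$.

These numbers depend only on transverse data. The local first integrals of
$X$ define a holomorphic Haefliger structure of codimension $n-1$ on a small
sphere about the origin, which we call the \emph{link} of $X$. Baum and Bott
\cite{BaumBott} showed that the residues depend only on the class of the
link in $\pi_{2n-1}(B\Gamma_{n-1})$, where $\Gamma_q$ is the groupoid of
germs of biholomorphisms of $\C^q$. By varying the eigenvalues of diagonal
fields they mapped this group onto $\C^{p(n)-1}$; see also \cite{Bott}.

We ask whether the residues are the only obstruction. Apart from the
multiplicity there are $p(n)-1$ of them, whereas the spectra of $r$ singular
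points depend on $r(n-1)$ parameters. A positive answer therefore requires
many cobordisms between foliations with unrelated holonomy. Deforming the
eigenvalues does not provide them: a deformation is not a cobordism, and a
cobordism invariant need not be continuous.

\medskip

Let $\Omega_n$ be the oriented cobordism group of closed
$(2n-1)$-manifolds with a holomorphic Haefliger structure of codimension
$n-1$. The link of $X$, oriented as the boundary of a ball, has a class
$[X]\in\Omega_n$. We call $X$ \emph{linearisable} if its foliation is
holomorphically equivalent to that of some $X_\lambda$. By Siegel's theorem
this holds for almost every linear part, whatever the higher terms. The germ
is in the \emph{Poincar\'e domain} if the convex hull of its eigenvalues
does not contain zero.

\begin{theorema}
Let $X^1,\ldots,X^r$ be germs of vector fields on $(\C^n,0)$, $n\ge2$, each
linearisable or in the Poincar\'e domain, and let
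$\varepsilon_1,\ldots,\varepsilon_r\in\Z$. Then
$$
\sum_a\varepsilon_a[X^a]=0\ \text{ in }\Omega_n
\quad\Longleftrightarrow\quad
\sum_a\varepsilon_a\Res_\varphi(X^a)\in\Z\ \text{ for every }\varphi\in\cP_n.
$$
The class on the left has finite order if and only if the sums on the right
are rational. The links of all such germs generate a direct summand of
$\Omega_n$ isomorphic to $(\C/\Z)^{p(n)-1}$.
\end{theorema}

The implication from left to right is the theorem of Baum and Bott. The
converse says that a finite set of these singular points with integral total
residues can be cut out, and the transverse structure extended without
singularities over a suitable compact manifold. In particular, on these
links every characteristic class of degree $2n-1$ of holomorphic Haefliger
structures is an additive function of the residues. This holds for arbitrary
coefficients and without any continuity assumption.

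The theorem also gives rationality a geometric meaning. Corr\^ea and Seade
\cite{CorreaSeade1} deduce rationality of residues from maximal resonance
rank of the transverse linear part. In \cite{CorreaSeade2} they prove the
Baum--Bott rationality conjecture in codimension one and disprove it in all
higher codimensions. That conjecture concerns degrees greater than $q+1$ in
codimension $q$. Theorem~A treats the degree $q+1$, in which residues vary
continuously, and identifies what their rationality detects.

\subsection*{Degenerate singularities}
Neither nondegeneracy nor the existence of a normal form is essential. Write
$\mathfrak m$ for the maximal ideal of $\cO_{\C^n,0}$, and regard sections
of $T\PP^n(D-1)$ as polynomial vector fields on $\C^n\subset\PP^n$.

\begin{theoremb}
Let $X^0$ have an isolated zero at the origin of $\C^n$, $n\ge2$. Let $m$ be
any integer such that the ideal of its components contains $\mathfrak m^m$,
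and let $D\ge m+2$. Consider the affine space of sections of $T\PP^n(D-1)$
having the same $m$-jet at the origin as $X^0$. Outside a set of Lebesgue
measure zero, their germs at the origin may be included among the germs of
Theorem~A, with the same conclusions.
\end{theoremb}

Thus every isolated singularity agrees, to any prescribed order, with one
whose link bounds exactly when its residues are integers.

\subsection*{Codimension one}
For $n=2$ we obtain a statement about homotopy. Let
$b:\pi_3(B\Gamma_1)\to\C$ be Bott's homomorphism, whose value on the link of
$X$ is $\Res_{c_1^2}(X)$.

\begin{theoremc}
The links of the plane singularities in Theorems~A and~B generate a subgroup
of $\pi_3(B\Gamma_1)$ which $b$ maps isomorphically onto $\C$. Each element
of this subgroup is the link of a single diagonal field. In particular
$\pi_3(B\Gamma_1)\simeq\C\oplus\ker b$.
\end{theoremc}

We do not determine the whole of $\Omega_n$ or of $\pi_3(B\Gamma_1)$. Nor do
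we treat every isolated singularity: an individual non-linearisable point in
the Siegel domain, for example, need not be covered by Theorem~B.

\medskip

The proof adds foliated line bundles to the problem and proceeds by
induction on $n$. The cobordism class is a polynomial function of the line
bundles. Ramification along an invariant hyperplane changes it by a class
coming from one dimension less, with one more line bundle. Ramifying along
all coordinate hyperplanes returns the original foliation, and this
determines every homogeneous component except that of degree $n$. The
remaining component is computed from one family of cubic vector fields on
$\PP^n$.

The closest earlier result that we know is real and of codimension one.
Thurston \cite{Thurston} realised every Godbillon--Vey number on $S^3$, and
Tsuboi proved that Thurston's examples generate a direct summand $\R$ of the
corresponding homology group; see Kitano, Mitsumatsu and Morita \cite{KMM}
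for this result and for the real analytic setting. Theorem~C is a
holomorphic counterpart, and Theorem~A is one in every codimension.
Secondary classes of holomorphic foliations are treated in
\cite{CheegerSimons,Asuke}. Our separation of homogeneous components by
dilations is modelled on the weight decomposition in scissors congruence
\cite{McMullen}. The covering argument of Section~\ref{sec:polynomial} is
the one that bounds cup length by Lusternik--Schnirelmann category, and the
relation of Section~\ref{sec:jacobi} is a cobordism version of the
Euler--Jacobi formula \cite[Chapter~5]{GriffithsHarris}.

\medskip
Section~\ref{sec:links} introduces the cobordism groups.
Sections~\ref{sec:polynomial}--\ref{sec:jacobi} establish the three
relations just described. Section~\ref{sec:diagonal} classifies diagonal
links, and Section~\ref{sec:nonlinear} proves Theorems~A--C and gives
examples.

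\section{Haefliger structures and links}\label{sec:links}
We follow \cite{Haefliger}. Give $\Gamma_q$ the sheaf topology. A
\emph{holomorphic Haefliger structure} $\cH$ of codimension $q$ on a space
$M$ is given by an open cover $(U_a)$, continuous maps $f_a:U_a\to\C^q$, and
a continuous cocycle $\gamma_{ab}:U_a\cap U_b\to\Gamma_q$ such that
$\gamma_{ab}(x)$ has source $f_b(x)$ and target $f_a(x)$. Structures can be
pulled back by continuous maps and glued along isomorphisms over open sets.

The sheaves $f_a^{-1}\cO_{\C^q}$ glue to a sheaf $\cO_\cH$. A \emph{foliated
line bundle} is a locally free $\cO_\cH$-module of rank one. Evaluating its
transition germs gives an underlying complex line bundle. The isomorphism
classes form an abelian group $\Pic(\cH)$.

For $n\ge1$ and $k\ge0$, let $\Omega_{n,k}$ be the oriented cobordism group
of closed $(2n-1)$-manifolds with a holomorphic Haefliger structure of
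codimension $n-1$ and $k$ foliated line bundles. Thus
$\Omega_{n,0}=\Omega_n$. We use two rules.
\begin{enumerate}[(a)]
\item Such data on a finite complex $Y$ define, by pull-back, a homomorphism
$\Omega^{SO}_{2n-1}(Y)\to\Omega_{n,k}$. In particular, pull-back by a
self-map of $S^{2n-1}$ of degree $N$ multiplies a class by $N$.
\item If the data are defined outside a finite subset of a closed oriented
$2n$-manifold, then the classes of small spheres about its points have sum
zero.
\end{enumerate}

\subsection{Diagonal classes}
A nowhere vanishing holomorphic vector field $X$ defines a structure for
which $\cO_\cH$ is the sheaf of first integrals. For a holomorphic function
$g$, the local solutions of $Xs=gs$ form a foliated line bundle $L_g$. We
have
\begin{equation}\label{eq:Lg}
L_g\otimes L_{g'}\simeq L_{g+g'},\qquad L_{g+XF}\simeq L_g,
\end{equation}
the second isomorphism being multiplication by $e^{-F}$. The structure and
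the bundle are unchanged when $X$ and $g$ are multiplied by the same unit.

For $\lambda\in(\C^*)^n$ and $w\in\C^k$, let
$[\lambda;w]\in\Omega_{n,k}$ be the class of the link of $X_\lambda$ with
the bundles $L_{w_1},\ldots,L_{w_k}$ defined by constant functions. It is
symmetric in $\lambda_1,\ldots,\lambda_n$, and
\begin{equation}\label{eq:scale}
[t\lambda;tw]=[\lambda;w],\qquad t\in\C^*.
\end{equation}
For $k=0$ we write $[\lambda]=[X_\lambda]$.

\subsection{The integrality obstruction}
The following is the argument of Baum and Bott, in the form that we need.

\begin{proposition}\label{prop:necessary}
Let $X^1,\ldots,X^r$ have isolated zeros at the origin of $\C^n$, $n\ge2$.
If $\sum_a\varepsilon_a[X^a]=0$, then
$\sum_a\varepsilon_a\Res_\varphi(X^a)\in\Z$ for every $\varphi\in\cP_n$.
\end{proposition}
\begin{proof}
Repeating germs, assume that $\varepsilon_a=\pm1$. Glue balls to a
null-cobordism. This gives a closed oriented $2n$-manifold $V$ and a
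Haefliger structure outside the centres of the balls. Near the $a$th centre
it is the foliation of $X^a$, and the orientation is $\varepsilon_a$ times
the complex one. After a homotopy supported away from the centres, we may
assume that the local maps $f_b$ are smooth \cite{Haefliger}.

The normal bundle $\nu$ has a distinguished frame in each chart. Glue the
corresponding trivial connections by a partition of unity. In each
distinguished frame, the curvature of the result has entries in the ideal
generated by the $n-1$ components of $df_b$. Its characteristic forms of
polynomial degree $n$ therefore vanish.

On a punctured ball, $X^a$ and a smooth splitting identify $\nu\oplus\C$
with the holomorphic tangent bundle. Hence $\nu\oplus\C$ extends to a bundle
$E$ on $V$. Give the summand $\C$ the trivial connection, and modify the sum
connection near the centres so that it extends. The form representing
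$\varphi(E)$ is supported in the balls. Its integral over the $a$th ball,
with the complex orientation, is $\Res_\varphi(X^a)$ by \cite{BaumBott}.
The sum in the statement is thus a Chern number of $E$.
\end{proof}

\section{Polynomial dependence on the line bundles}\label{sec:polynomial}
For a map $f$ between abelian groups, put $\Delta_vf(x)=f(x+v)-f(x)$. The
map is \emph{polynomial of degree at most $d$} if all its $(d+1)$-fold
differences vanish.

\begin{lemma}\label{lem:polynomial}
Let $E$ be a $\Q$-vector space and $A$ an abelian group. A polynomial map
$f:E\to A$ is uniquely a finite sum $\sum_{d\ge0}f_d$, where
$f_d(v)=B_d(v,\ldots,v)$ and $B_d:E^d\to A$ is symmetric and additive in
each variable. The forms $B_d$ are also unique.
\end{lemma}
\begin{proof}
Suppose that $f$ has degree at most $d\ge1$. The constant
$C(v_1,\ldots,v_d)=\Delta_{v_1}\cdots\Delta_{v_d}f$ is symmetric and
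additive in each variable. A rational factor can be moved from one variable
to another, so $B_d(v_1,\ldots,v_d)=C(v_1/d!,v_2,\ldots,v_d)$ is symmetric.
The $d$-fold difference of $B_d(v,\ldots,v)$ is $d!B_d=C$. Subtracting this
function lowers the degree and gives existence by induction. Conversely, the
$d$-fold difference determines $d!B_d$, and this determines $B_d$ because
$E$ is divisible.
\end{proof}

By uniqueness, $B_d$ depends additively on $f$ and is compatible with linear
maps of the source. Moreover, for $d\ge1$, a component $f_d$ killed by a
nonzero integer is zero.

\begin{proposition}\label{prop:polynomial}
Let $\cH$ be a holomorphic Haefliger structure of codimension $n-1$ on a
closed oriented manifold $M$ of dimension $\ell=2n-1$. The map
$$
\Pic(\cH)^k\longrightarrow\Omega_{n,k},\qquad L\longmapsto[M,\cH,L],
$$
is polynomial of degree at most $\ell$.
\end{proposition}
\begin{proof}
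Fix $L,K_0,\ldots,K_\ell\in\Pic(\cH)^k$ and triangulate $M$. Let $A_i$ be
the union of the closed stars, in the second barycentric subdivision, of the
barycentres of the $i$-simplices. These subcomplexes cover $M$, and each is
a disjoint union of small pieces. If the triangulation is fine enough, then
$K_i$ is trivial on an open neighbourhood of $A_i$. Choose a trivialisation.

Form the finite complex
$$
Y=\bigl(M\times\{0,1\}^{\ell+1}\bigr)/\sim,
$$
in which the digit with index $i$ is forgotten over $A_i$. Pull $\cH$ and
$L$ back to $Y$. The chosen trivialisation defines a tuple $\widetilde K_i$
of foliated line bundles on $Y$, which is trivial where the $i$th digit is
$0$ and equals $K_i$ where it is $1$. Equip $Y$ with
$L\otimes\widetilde K_0\otimes\cdots\otimes\widetilde K_\ell$.

Let $e_i:Y\to Y$ set the $i$th digit to $0$, and let $s:M\to Y$ be the
section with all digits $1$. The $e_i$ are commuting retractions, so
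$e=\prod_i(1-e_{i*})$ is an idempotent on $\Omega_*^{SO}(Y)$. The difference
$\Delta_{K_0}\cdots\Delta_{K_\ell}[M,\cH,L]$ is the image of $e\,s_*[M]$
under rule~(a). It remains to show that $e=0$.

The subcomplexes $Y_i=e_i(Y)$ cover $Y$, since the $A_i$ cover $M$. They and
all their unions and intersections are preserved by every $e_j$. On the
bordism of such a subcomplex contained in $Y_i$, we have $e_{i*}=1$ and
hence $e=0$. Taking the image of an idempotent preserves exactness of
Mayer--Vietoris sequences. Induction on the number of subcomplexes in a
union therefore gives $e=0$ on $\Omega_*^{SO}(Y)$.
\end{proof}

By \eqref{eq:Lg}, the class $[\lambda;w]$ is polynomial in $w\in\C^k$. We
denote its components by $[\lambda;w]_d$ and the corresponding forms by
$B_d(\lambda;\,\cdot\,,\ldots,\cdot\,)$. At this stage the forms are only
additive. Nothing yet allows a complex scalar to be moved from one variable
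to another.

\section{Ramification along an invariant hyperplane}\label{sec:ramification}
Let $\cH$ be a structure of codimension $q$ on $M$, and let $L$ be a
foliated line bundle with transition germs $g_{ab}$. The total space of $L$
carries a structure $\cH^L$ of codimension $q+1$. Its local maps are
$(f_a,y_a)$, where $y_a$ is the fibre coordinate, and its transitions are
$$
(x,y)\longmapsto\bigl(\gamma_{ab}(x),\,g_{ab}(x)y\bigr).
$$
For $L=L_g$ this is the foliation of $X+gy\partial_y$: if $s$ is a nowhere
vanishing local solution of $Xs=gs$, then $y/s$ is a first integral.

Fix $N\ge1$ and let $\sigma:L\to L^{\otimes N}$ be the power map. Away from
the zero section, the germs $(x,y)\mapsto(x,y^N)$ are invertible and give an
isomorphism $\cH^L\simeq\sigma^*\cH^{L^{\otimes N}}$. Choose a Hermitian
metric and form the sphere bundle
$$
P=\{(y,t)\in L\oplus\R:|y|^2+t^2=1\}.
$$
Using the projection to $L$, put $\sigma^*\cH^{L^{\otimes N}}$ on
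$\{t>-1\}$ and $\cH^L$ on $\{t<1\}$. These structures glue, since $y\ne0$ on
the overlap. Orient the fibres by the complex orientation of the upper
hemisphere. Any further foliated line bundles on $M$ pull back to $P$. The
construction applies equally to cobordisms, so it defines homomorphisms
$$
\beta_N:\Omega_{n-1,k+1}\longrightarrow\Omega_{n,k},\qquad n\ge2,
$$
with the last line bundle in the role of $L$.

\begin{proposition}\label{prop:ramification}
Let $n\ge2$ and $\lambda'=(\lambda_2,\ldots,\lambda_n)$. Then
\begin{equation}\label{eq:ramification}
N[N\lambda_1,\lambda';w]-[\lambda_1,\lambda';w]
=\beta_N[\lambda';w,\lambda_1].
\end{equation}
\end{proposition}
\begin{proof}
Let $\Delta\subset\C$ and $B\subset\C^{n-1}$ be the closed unit balls.
Compute links on the sphere
$$
\Sigma=\partial(\Delta\times B)=A\cup T,\qquad
A=\partial\Delta\times B,\quad T=\Delta\times\partial B.
$$
Let $\cH$ and $\cH'$ be the structures of $X_\lambda$ and
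$X_{(N\lambda_1,\lambda')}$, each with the bundles $L_{w_j}$. The map
$\sigma(z_1,z')=(z_1^N,z')$ sends the first field to the second and has
degree $N$ on $\Sigma$. Hence $(\Sigma,\sigma^*\cH')$ represents
$N[N\lambda_1,\lambda';w]$. On $\{z_1\ne0\}$ the map $\sigma$ is locally
invertible and identifies $\sigma^*\cH'$ with $\cH$, together with the line
bundles.

We may therefore equip the complex $Y=A\cup T_+\cup T_-$, in which two copies
of $T$ are attached along $\partial A$, with $\sigma^*\cH'$ on $A\cup T_+$
and with $\cH$ on $A\cup T_-$. The usual cobordism between three manifolds
with a common boundary gives
$$
[A\cup T_+]-[A\cup T_-]=[T_+\cup(-T_-)]
\quad\text{in }\Omega^{SO}_{2n-1}(Y).
$$
Finally, $\C\times(\C^{n-1}\setminus0)$ with the foliation of $X_\lambda$ is
the total space of $L_{\lambda_1}$ over the foliation of $X_{\lambda'}$. In
this description $\sigma$ is the power map, and the $L_{w_j}$ are pulled
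back from the base. Thus $T_+\cup(-T_-)$ represents the right-hand side of
\eqref{eq:ramification}.
\end{proof}

\section{An Euler--Jacobi relation}\label{sec:jacobi}
We now compute the component of degree $n$. Let $n\ge2$ and $k\ge1$, and
write $\mathbf e_1,\ldots,\mathbf e_k$ for the standard basis of $\C^k$. Fix
indices $a_1,\ldots,a_n\in\{1,\ldots,k\}$, not necessarily distinct, and put
$$
\langle\lambda\mid v\rangle
=B_n(\lambda;v_1\mathbf e_{a_1},\ldots,v_n\mathbf e_{a_n}),
\qquad v\in\C^n.
$$
This symbol is additive in each $v_i$. It is unchanged when the $\lambda_i$
are permuted and the $v_i$ are left in place.

\begin{lemma}\label{lem:jacobi}
For fixed $c\in\C^n$, the symbol
$\langle\lambda\mid c_1\lambda_1,\ldots,c_n\lambda_n\rangle$ is independent
of $\lambda\in(\C^*)^n$.
\end{lemma}
\begin{proof}
It suffices to change one eigenvalue at a time, and after relabelling we may
take it to be the first. Let $\rho\in\C^*$ be its new value. We may assume
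that $\rho\ne-\lambda_1$, since the excluded change is a composition of two
others. Put
$$
h(z)=(\lambda_1+\rho)z-\lambda_1,\qquad P_1(z)=z(z-1)h(z),\qquad
P_i(z)=\lambda_iz(1-z^2)\quad(i\ge2).
$$
Each $P_i$ is a cubic with simple roots, and $P_1'(0)=\lambda_1$,
$P_1'(1)=\rho$. Consider
$$
X=\sum_iP_i(z_i)\partial_{z_i},\qquad g_1=-c_1h(z_1),\qquad
g_i=c_i\lambda_i(1-z_i^2)\quad(i\ge2).
$$

We first extend these data to $\PP^n$. In the chart $u=1/z_j$,
$\zeta_i=z_i/z_j$ $(i\ne j)$, the field $u^2X$ is
\begin{equation}\label{eq:infinity}
\dot u=-u\cdot u^3P_j(1/u),\qquad
\dot\zeta_i=u^3P_i(\zeta_i/u)-\zeta_i\,u^3P_j(1/u).
\end{equation}
It is holomorphic. If $b_i\ne0$ is the leading coefficient of $P_i$, then
its zeros on $u=0$ are given by $b_i\zeta_i^3=b_j\zeta_i$, so there are
finitely many. The functions $u^2g_i$ are holomorphic, because
$\deg g_i\le2$. Hence the foliation and the bundles $L_{g_i}$ extend to the
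complement of a finite set $Z\subset\PP^n$.

For $t\in\Q^n$, take the $k$ foliated line bundles defined by the components
of $G_t=\sum_it_ig_i\mathbf e_{a_i}$. Let $F_p(t)\in\Omega_{n,k}$ be the
resulting class of a small sphere about $p\in Z$. By rule~(b),
$\sum_pF_p(t)=0$. Each $F_p$ is polynomial by
Proposition~\ref{prop:polynomial}. Let $\theta_p$ be its form of degree $n$,
evaluated on the standard basis of $\Q^n$. Then
\begin{equation}\label{eq:theta}
\sum_{p\in Z}\theta_p=0,
\end{equation}
and $\theta_p=0$ whenever $F_p$ is independent of one of the $t_i$.

Suppose that $p$ is at infinity. We claim that $XF=g_1$ has a solution
holomorphic near $p$. If the homogeneous coordinate $z_1$ does not vanish at
$p$, then $F=-c_1\log(1-1/z_1)$ is one. Otherwise $p$ lies in a chart
\eqref{eq:infinity} with $j\ne1$, and $u=\zeta_1=0$ at $p$. The equations
for $(u,\zeta_1)$ involve no other variable and have linear part
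$-b_j\operatorname{Id}$. By Poincar\'e's theorem this planar field is
holomorphically conjugate to its linear part. The function $u^2g_1$ depends
only on $(u,\zeta_1)$ and vanishes at the origin. In linearising
coordinates, $u^2XF=u^2g_1$ is therefore solved by dividing the term of
degree $d$ by $-b_jd$. This proves the claim. By \eqref{eq:Lg}, $F_p$ is
independent of $t_1$, so $\theta_p=0$.

Suppose that $p\in\C^n$. Each one-variable field $P_i(z_i)\partial_{z_i}$ is
conjugate to its linear part at the simple zero $p_i$. Moreover
$(g_i-g_i(p))/P_i$ is a holomorphic function of $z_i$ near $p_i$, and a
primitive $F$ satisfies $XF=g_i-g_i(p)$. Consequently
$F_p(t)=[P_1'(p_1),\ldots,P_n'(p_n);G_t(p)]$ and
$$
\theta_p=\langle P_1'(p_1),\ldots,P_n'(p_n)\mid g_1(p),\ldots,g_n(p)\rangle.
$$
Some $g_i(p)$ vanishes unless $p$ is the origin or $(1,0,\ldots,0)$. Thus
\eqref{eq:theta} reads
$$
\langle\lambda_1,\lambda'\mid c_1\lambda_1,c_2\lambda_2,\ldots,c_n\lambda_n\rangle
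+\langle\rho,\lambda'\mid-c_1\rho,c_2\lambda_2,\ldots,c_n\lambda_n\rangle=0.
$$
Additivity in $v_1$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:top}
There is an additive map $\phi:\C\to\Omega_{n,k}$, depending on
$a_1,\ldots,a_n$, such that
$$
\langle\lambda\mid v\rangle
=\phi\left(\frac{v_1\cdots v_n}{\lambda_1\cdots\lambda_n}\right).
$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:jacobi},
$\langle\lambda\mid v\rangle=\psi(v_1/\lambda_1,\ldots,v_n/\lambda_n)$,
where $\psi(c)=\langle1,\ldots,1\mid c\rangle$ is additive in each variable.
Take $\lambda$ with one entry $1/s$ and all others $1$. Symmetry in
$\lambda$ shows that multiplying one argument of $\psi$ by $s\in\C^*$ has
the same effect whichever argument is chosen. Hence
$\psi(c)=\psi(c_1\cdots c_n,1,\ldots,1)$; if some $c_i$ is zero, both sides
vanish.
\end{proof}

\section{The classification of diagonal links}\label{sec:diagonal}
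\begin{definition}
A map $f:(\C^*)^n\times\C^k\to\Omega_{n,k}$ is \emph{of residue type} if
\begin{equation}\label{eq:type}
f(\lambda,w)=\sum_{|\alpha|+|\gamma|=n}\phi_{\alpha,\gamma}
\left(\frac{\lambda^\alpha w^\gamma}{\lambda_1\cdots\lambda_n}\right),
\end{equation}
where $\alpha,\gamma$ are nonnegative multi-indices and every
$\phi_{\alpha,\gamma}:\C\to\Omega_{n,k}$ is additive.
\end{definition}

These maps form a group, stable under permutations of the $\lambda_i$ and
under multiplication of any $\lambda_i$ by a positive integer. Each is
polynomial in $w$. By Lemma~\ref{lem:polynomial}, its component of degree
$d$ is the part of \eqref{eq:type} with $|\gamma|=d$. That component is
again of residue type, and is zero for $d>n$.

\begin{theorem}\label{thm:type}
For all $n\ge1$ and $k\ge0$, the class $[\lambda;w]$ is of residue type.
\end{theorem}
\begin{proof}
We use induction on $n$, for all $k$ simultaneously. For $n=1$ we have
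$[\lambda;w]=[1;w/\lambda]$. The map $w\mapsto[1;w]$ has degree at most one
by Proposition~\ref{prop:polynomial}. It vanishes at $w=0$, where all the
data extend over the disc. It is therefore additive, as required.

Let $n\ge2$ and $N\ge2$. By induction,
$\beta_N[\lambda';w,\lambda_1]$ is a sum of additive functions of
expressions $M/\lambda_2\cdots\lambda_n$, where $M$ is a monomial of degree
$n-1$ in $(\lambda,w)$. Multiplying numerator and denominator by $\lambda_1$
shows that it is of residue type. Apply \eqref{eq:ramification} to each
coordinate in turn, and add the resulting identities with coefficients
$1,N,\ldots,N^{n-1}$. In view of \eqref{eq:scale}, this shows that
\begin{equation}\label{eq:dilation}
N^n[N\lambda;w]-[\lambda;w]=N^n[\lambda;w/N]-[\lambda;w]
\end{equation}
is of residue type. We compare homogeneous components in $w$.

If $d<n$, then the component of \eqref{eq:dilation} of degree $d$ is
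$(N^{n-d}-1)[\lambda;w]_d$. The choices $N=2$ and $N=2(2^{n-d}-1)$ give
coprime coefficients. Hence $[\lambda;w]_d$ is of residue type.

If $d>n$, then the component of \eqref{eq:dilation} of degree $d$ is zero.
Replacing $w$ by $Nw$ gives $(N^n-N^d)[\lambda;w]_d=0$ for all $w$. Hence
$[\lambda;w]_d=0$, by the observation following Lemma~\ref{lem:polynomial}.

Finally,
$$
[\lambda;w]_n=\sum_{a_1,\ldots,a_n}
B_n(\lambda;w_{a_1}\mathbf e_{a_1},\ldots,w_{a_n}\mathbf e_{a_n})
$$
is of residue type by Proposition~\ref{prop:top}.
\end{proof}

\subsection{Symmetric polynomials}
From now on $n\ge2$ and $k=0$. The monomial symmetric polynomials $s_\mu$,
indexed by the partitions $\mu$ of $n$, form a basis of $\cP_n$. One of them
is $c_n=\lambda_1\cdots\lambda_n$, whose residue is the multiplicity of the
zero. Thus the \emph{residue vector}
$\Res(X):\varphi\mapsto\Res_\varphi(X)$ belongs to
$$
R=\{x\in\Hom(\cP_n,\C):x(c_n)\in\Z\}.
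$$
Put $R_\Z=\Hom(\cP_n,\Z)$, so that $R/R_\Z\simeq(\C/\Z)^{p(n)-1}$.

\begin{proposition}\label{prop:Phi}
The vectors $\Res(X_\lambda)$ generate $R$, and there is a unique
homomorphism $\Phi:R\to\Omega_n$ with $[\lambda]=\Phi(\Res(X_\lambda))$ for
every $\lambda\in(\C^*)^n$.
\end{proposition}
\begin{proof}
For $|\alpha|=n$ put
$\chi_\alpha(\lambda)=\lambda^\alpha/\lambda_1\cdots\lambda_n$. These are
distinct characters of $(\C^*)^n$, and only the one indexed by
$\mathbf1=(1,\ldots,1)$ is trivial. We claim that the vectors
$\chi(\lambda)=(\chi_\alpha(\lambda))_\alpha$ generate the group
$R'=\{(x_\alpha):x_{\mathbf1}\in\Z\}$.

Let $\tau$ be an $n$-tuple of distinct primes. The numbers
$\chi_\alpha(\tau)$ are distinct and rational. Given $\alpha\ne\mathbf1$,
choose $Q=\sum_jQ_jT^j\in\Z[T]$ vanishing at all of them except
$\chi_\alpha(\tau)$. The vector $\sum_jQ_j\chi(\tau^j\lambda)$ has a single
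nonzero coordinate, namely $Q(\chi_\alpha(\tau))\chi_\alpha(\lambda)$ in
position $\alpha$. As $\lambda$ varies, it takes every nonzero value. Since
$\chi_{\mathbf1}=1$, the claim follows.

Theorem~\ref{thm:type} gives a homomorphism
$\Phi'(x)=\sum_\alpha\phi_\alpha(x_\alpha)$ on $R'$ with
$\Phi'(\chi(\lambda))=[\lambda]$. By the claim it is unique. As $[\lambda]$
is symmetric, $\phi_\alpha$ depends only on the partition underlying
$\alpha$. Hence $\Phi'$ factors through the surjection $R'\to R$ which adds
the coordinates belonging to each partition. This surjection sends
$\chi(\lambda)$ to $\Res(X_\lambda)$.
\end{proof}

\subsection{Integral residues}
To find the kernel of $\Phi$, we ramify a linear foliation on a product of
projective spaces along its coordinate divisors.

\begin{theorem}\label{thm:kernel}
The kernel of $\Phi$ is $R_\Z$.
\end{theorem}
\begin{proof}
Every element of $R$ is an integral combination of residue vectors of
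diagonal fields. Proposition~\ref{prop:necessary} therefore gives
$\ker\Phi\subset R_\Z$.

For the other inclusion, fix a partition $\mu=(\mu_1,\ldots,\mu_r)$ of $n$
and let $V=\PP^{\mu_1}\times\cdots\times\PP^{\mu_r}$. Take a diagonal vector
field on $V$ with isolated zeros. Let $(D_j)_{j\in J}$ be the pull-backs of
the coordinate hyperplanes of the factors. Each zero $p$ is the origin of a
standard chart $U_p\simeq\C^n$, which contains no other zero. Its
coordinates $z_j$ are indexed by $J_p=\{j:p\in D_j\}$, and in them the field
is some $X_{\lambda(p)}$.

Choose positive integers $N=(N_j)_{j\in J}$ and put
$$
\sigma_p(z)=(z_j^{N_j})_{j\in J_p},\qquad
N\lambda(p)=(N_j\lambda_j(p))_{j\in J_p}.
$$
On $U_p\setminus\{p\}$, pull back the structure of $X_{N\lambda(p)}$ by
$\sigma_p$. We check that these structures glue. At $y\in U_p$, the analytic
subalgebra $\sigma_p^*\cO_{\C^n,\sigma_p(y)}\subset\cO_{V,y}$ is generated
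by the $z_j$ that do not vanish at $y$ and the powers $z_j^{N_j}$ of those
that do. A change of standard chart replaces the former coordinates by
Laurent monomials in them, and multiplies each of the latter by such a
monomial. The subalgebra is therefore independent of $p$. For
$y\in U_p\cap U_{p'}$ there is consequently a unique germ of biholomorphism
$h_y$ with $\sigma_{p'}=h_y\circ\sigma_p$ near $y$. It sends
$X_{N\lambda(p)}$ to $X_{N\lambda(p')}$. By uniqueness these germs depend
continuously on $y$ and satisfy the cocycle condition.

Rules~(a) and~(b) now give
$\sum_p\bigl(\prod_{j\in J_p}N_j\bigr)[N\lambda(p)]=0$. Equivalently,
$\Phi(x(N))=0$, where
\begin{equation}\label{eq:xN}
x(N)(\varphi)=\sum_p
\frac{\varphi(N\lambda(p))}{\prod_{j\in J_p}\lambda_j(p)}.
\end{equation}
This formula defines a polynomial map $x:\Z^J\to R$. A polynomial map that
vanishes on the positive orthant vanishes identically, by the recurrence
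that its differences give in each variable. Thus $\Phi(x(N))=0$ for every
$N\in\Z^J$.

Take $N_j=1$ for one hyperplane in each factor, and $N_j=0$ otherwise. By
the localisation formula \cite{AtiyahBott}, \eqref{eq:xN} becomes
$\int_V\varphi(H_1,\ldots,H_r,0,\ldots,0)$, where $H_i$ is the hyperplane
class of the $i$th factor. This is the coefficient of
$H_1^{\mu_1}\cdots H_r^{\mu_r}$. It equals $1$ for $\varphi=s_\mu$ and $0$
for the other monomial symmetric polynomials. Hence $\ker\Phi$ contains a
basis of $R_\Z$.
\end{proof}

\section{Nonlinear singularities and applications}\label{sec:nonlinear}
Call a germ $X$ with an isolated zero \emph{standard} if
$[X]=\Phi(\Res(X))$. Both sides depend only on the holomorphic equivalence
class of the foliation. Linearisable germs are standard by
Proposition~\ref{prop:Phi}.

\begin{corollary}\label{cor:standard}
The conclusions of Theorem~A hold for the class of all standard germs, and
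for every subclass containing the diagonal fields.
\end{corollary}
\begin{proof}
For standard germs,
$\sum_a\varepsilon_a[X^a]=\Phi\bigl(\sum_a\varepsilon_a\Res(X^a)\bigr)$. The
criteria for vanishing and for finite order follow from
Theorem~\ref{thm:kernel}. The subgroup generated by the links is
$\Phi(R)\simeq R/R_\Z$. It is divisible, and hence a direct summand.
\end{proof}

\begin{lemma}\label{lem:last}
Let a foliation by curves on a compact complex $n$-manifold have finitely
many singular points. If all but possibly one are standard, then all are.
\end{lemma}
\begin{proof}
The classes of the links have sum zero by rule~(b). The sum of the residue
vectors lies in $R_\Z$ by Proposition~\ref{prop:necessary}, so $\Phi$ kills
it. The differences $[X]-\Phi(\Res(X))$ therefore have sum zero.
\end{proof}

We use two classical results \cite[Chapter~5]{Arnold}. Siegel's theorem
\cite{Siegel} states that a germ with diagonalisable linear part is
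holomorphically conjugate to that linear part if, for some $C,\kappa>0$,
\begin{equation}\label{eq:Siegel}
\Bigl|\sum_i\alpha_i\lambda_i-\lambda_j\Bigr|\ge C|\alpha|^{-\kappa}
\qquad(\alpha\in\Z_{\ge0}^n,\ |\alpha|\ge2,\ 1\le j\le n).
\end{equation}
The matrices with distinct nonzero eigenvalues satisfying \eqref{eq:Siegel}
form a set $\mathcal S$ of full measure, invariant under conjugation and
nonzero scalars. The Poincar\'e--Dulac theorem states that a germ in the
Poincar\'e domain has finitely many resonances and is holomorphically
conjugate to its polynomial normal form. That normal form is computed from a
finite jet. Hence, for sufficiently large $m$, all germs with the same
$m$-jet as the given one are conjugate to it.

\begin{proposition}\label{prop:generic}
Let $\mathcal V$ be the affine space of sections in Theorem~B. Almost every
element of $\mathcal V$ has a standard germ at the origin.
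\end{proposition}
\begin{proof}
The space is nonempty, since it contains the Taylor polynomial of $X^0$ of
degree $m$. Let $I$ be the ideal of the components of $X^0$. The components
of any $v\in\mathcal V$ differ from those of $X^0$ by elements of
$\mathfrak m^{m+1}\subset\mathfrak mI$. By Nakayama's lemma they generate
$I$, so the origin is an isolated zero of $v$.

Fix $y\in\PP^n\setminus\{0\}$ and a linear form $\ell$ on $\C^{n+1}$
vanishing at the point $0\in\PP^n$ but not at $y$. The vector space
underlying $\mathcal V$ contains $\ell^{m+1}H^0(T\PP^n(D-m-2))$. The bundle
$T\PP^n(-1)$ is globally generated and $D-m-1\ge1$, so these sections
realise all $1$-jets at $y$. It follows that
$$
\mathcal Z=\{(y,v):y\ne0,\ v\in\mathcal V,\ v(y)=0\}
$$
is an affine bundle over $\PP^n\setminus\{0\}$, with
$\dim\mathcal Z=\dim\mathcal V$. It also follows that, on each fibre,
$v\mapsto Dv(y)$ is an affine surjection onto the $n\times n$ matrices, in
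any local trivialisation. By Fubini's theorem, the pairs with
$Dv(y)\notin\mathcal S$ have measure zero in $\mathcal Z$. Since the
dimensions agree, their projection has measure zero in $\mathcal V$.

For $v$ outside this projection, every zero other than the origin is
nondegenerate and linearisable. All zeros are then isolated, so there are
finitely many, and Lemma~\ref{lem:last} applies.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $X^0$ be in the Poincar\'e domain. Take $m$ so large that every germ
with the same $m$-jet is conjugate to $X^0$. One such germ is standard by
Proposition~\ref{prop:generic}, and hence so is $X^0$. Thus all the germs in
Theorems~A and~B are standard, and Corollary~\ref{cor:standard} applies.
\end{proof}

\subsection{The third homotopy group}
\begin{proof}[Proof of Theorem C]
Haefliger and Sithanantham \cite{HaefligerSithanantham} proved that the
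homotopy fibre of $B\Gamma_1\to BU(1)$ is $2$-connected. Hence $B\Gamma_1$
is simply connected, and the first Chern class identifies $\pi_2(B\Gamma_1)$
with $\Z$. Let $g$ be the positive generator and $\eta:S^3\to S^2$ the Hopf
map. By Whitehead's exact sequence \cite{Whitehead}, the kernel $K$ of the
Hurewicz homomorphism
$$
\pi_3(B\Gamma_1)\longrightarrow H_3(B\Gamma_1;\Z)\simeq\Omega_2
$$
is generated by $g\circ\eta$. The link of the radial field is the pull-back,
by the Hopf fibration, of the foliation of $\PP^1$ by points. It therefore
lies in $K$. Its residue is $4\ne0$, so $b$ is injective on the cyclic group
$K$.

Let $\xi$ be an integral combination of links of standard germs, with
$b(\xi)=0$. The lattice $\cP_2$ has basis $c_1^2,c_2$, and residues of $c_2$
are integers. Corollary~\ref{cor:standard} gives $\xi\in K$, whence $\xi=0$.
Finally, $\Res_{c_1^2}(X_{(1,\rho)})=2+\rho+\rho^{-1}$ takes every complex
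value as $\rho$ ranges over $\C^*$.
\end{proof}

\subsection{Examples}
\begin{example}
The link of $x\partial_x+\rho y\partial_y$ bounds precisely when
$\rho+\rho^{-1}\in\Z$. This includes $\rho=i$, for which the separatrices
have hyperbolic holonomy, and $\rho=(3+\sqrt5)/2$, for which they have
irrational rotations as holonomy. By Theorem~C, the connected sum of two
diagonal links in $\C^2$ is homotopic, as a Haefliger structure on $S^3$, to
the diagonal link whose residue is the sum of theirs.
\end{example}

\begin{example}
The lattice $\cP_3$ has basis $c_1^3,c_1c_2,c_3$. Hence the link of
$X_\lambda$ on $\C^3$ bounds whenever $\lambda_1+\lambda_2+\lambda_3=0$,
even if the ratios of the eigenvalues are transcendental.
\end{example}

\begin{example}
A diagonal field of maximal resonance rank has eigenvalues proportional to
nonzero integers $n_1,\ldots,n_r$ \cite{CorreaSeade1}. The order of its link
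is the least common denominator of its residues, and so divides
$n_1\cdots n_r$. For the weights $(2,-1)$, the residue of $c_1^2$ is $-1/2$
and the order is exactly two. Resonances are not needed for finite order: it
suffices that the eigenvalues be the roots of a polynomial with rational
coefficients and nonzero constant term.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, \emph{Geometrical methods in the theory of ordinary
differential equations}, 2nd ed., Springer, New York, 1988.

\bibitem{Asuke}
T.~Asuke, \emph{Godbillon--Vey class of transversely holomorphic
foliations}, MSJ Memoirs 24, Mathematical Society of Japan, Tokyo, 2010.

\bibitem{AtiyahBott}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem{BaumBott}
P.~Baum and R.~Bott, \emph{Singularities of holomorphic foliations},
J. Differential Geom. \textbf{7} (1972), 279--342.

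\bibitem{Bott}
R.~Bott, \emph{On the Lefschetz formula and exotic characteristic classes},
Symposia Mathematica X, Academic Press, London, 1972, 95--105.

\bibitem{CheegerSimons}
J.~Cheeger and J.~Simons, \emph{Differential characters and geometric
invariants}, Lecture Notes in Math. 1167, Springer, Berlin, 1985, 50--80.

\bibitem{CorreaSeade1}
M.~Corr\^ea and J.~Seade, \emph{Transverse analytic envelopes and the
Baum--Bott rationality conjecture}, arXiv:2609.05197 (2026).

\bibitem{CorreaSeade2}
M.~Corr\^ea and J.~Seade, \emph{The Baum--Bott rationality conjecture},
arXiv:2612.39149 (2026).

\bibitem{GriffithsHarris}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley,
New York, 1978.

\bibitem{Haefliger}
A.~Haefliger, \emph{Homotopy and integrability}, Manifolds--Amsterdam 1970,
Lecture Notes in Math. 197, Springer, Berlin, 1971, 133--163.

\bibitem{HaefligerSithanantham}
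A.~Haefliger and K.~Sithanantham, \emph{A proof that
$B\overline\Gamma{}_1^{\C}$ is $2$-connected}, Contemp. Math. 12, Amer.
Math. Soc., Providence, RI, 1982, 129--139.

\bibitem{KMM}
T.~Kitano, Y.~Mitsumatsu and S.~Morita, \emph{Real analytic lift of
foliations of Thurston and Tsuboi}, arXiv:2606.01017 (2026).

\bibitem{McMullen}
P.~McMullen, \emph{The polytope algebra}, Adv. Math. \textbf{78} (1989),
76--130.

\bibitem{Siegel}
C.~L. Siegel, \emph{\"Uber die Normalform analytischer
Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Nachr.
Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952), 21--30.

\bibitem{Thurston}
W.~Thurston, \emph{Noncobordant foliations of $S^3$}, Bull. Amer. Math.
Soc. \textbf{78} (1972), 511--514.

\bibitem{Whitehead}
J.~H.~C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. (2)
\textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
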